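\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,float}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Krylov Methods Without Lower Order Terms for\\ Faster Approximate Singular Value Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musco and Musco \cite{mm} showed that randomized Block Krylov Iteration finds a near optimal rank $k$ approximation and near optimal principal components of $A\in\R^{n\times d}$ in time $O(\nnz(A)k\log d/\sqrt\epsilon)$, plus lower order terms. Those terms come from dense linear algebra, and on sparse matrices they are the larger part of the cost. Even with fast matrix multiplication, the later bounds that we know of keep a term of at least $nk^{\omega-1}$.

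We remove these terms. For every $k$ and $\epsilon$, we obtain the same guarantees in $O(\nnz(A)k\log d/\sqrt\epsilon)$ arithmetic operations \emph{in total}, with $O(n+d)$ working memory and no dependence on gaps or condition numbers. The output is also near optimal in all unitarily invariant norms at once.

The savings do not require exact arithmetic. A second algorithm uses $\tilde O((\nnz(A)k+k^\omega)/\sqrt\epsilon)$ \emph{bit} operations, which is $\tilde O(\nnz(A)k/\sqrt\epsilon)$ for all $k\le\nnz(A)^{0.72}$. It replaces reorthogonalization by a feedback controller that acts on the Chebyshev recurrence through a sparse sketch.
\end{abstract}

\section{Introduction}

Let $A\in\R^{n\times d}$ have singular values $\sigma_1\ge\sigma_2\ge\cdots$, and let $1\le k<\rank(A)$. The top $k$ left singular vectors of $A$ are its principal components, and projecting onto them gives the best rank $k$ approximation $A_k$. An approximate partial SVD replaces them by orthonormal vectors $Z=[z_1,\dots,z_k]$. The usual measures of quality are
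\begin{align}
&\text{Frobenius norm error:}&&\norm{A-ZZ^TA}_F\le(1+\epsilon)\norm{A-A_k}_F,\label{frob}\\
&\text{Spectral norm error:}&&\norm{A-ZZ^TA}_2\le(1+\epsilon)\norm{A-A_k}_2,\label{spec}\\
&\text{Per vector error:}&&|\sigma_i^2-z_i^TAA^Tz_i|\le\epsilon\sigma_{k+1}^2\quad\text{for all }i\le k.\label{vec}
\end{align}

Iterative methods for this problem do two kinds of work: they multiply vectors by $A$, and they orthogonalize and recombine the results. The first cost is by now well understood. This paper is about the second.

\subsection{Prior Work}

The main theorem of \cite{mm} achieves \eqref{frob}, \eqref{spec} and \eqref{vec} for every matrix. Written in full, its runtime is
\begin{equation}\label{old}
O\left(\nnz(A)\frac{k\log d}{\sqrt\epsilon}+\frac{nk^2\log^2d}{\epsilon}+\frac{k^3\log^3d}{\epsilon^{3/2}}\right).
\end{equation}
The second term exceeds the first whenever $A$ averages fewer than $k\log d/\sqrt\epsilon$ nonzeros per row.

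The number of matrix-vector products behind the first term is essentially optimal \cite{sar,bn}. In particular, Zhang et al.\ \cite{zhang} recently showed that $\Omega(\min\{n,d,k/\sqrt\epsilon\})$ products are needed for \eqref{spec}. Fewer suffice for \eqref{frob} alone \cite{bcw}. Krylov methods with small blocks match the count up to logarithms of gaps or condition numbers \cite{mmm,cemmr}.

Less progress has been made on the other terms. LazySVD, due to Allen-Zhu and Li \cite{azl}, runs in time $\tilde O((\nnz(A)k+nk^2)/\sqrt\epsilon)$. Kacham and Woodruff \cite{kw} give a finite precision version with runtime $\tilde O(\nnz(A)k/\sqrt\epsilon+n\poly(k))$. Sketched Rayleigh--Ritz methods \cite{nt} avoid much of the orthogonalization, but do not come with worst case guarantees of this type. All of these algorithms multiply a dense $n\times k$ matrix by $k$ or more vectors. That costs $nk^2$ operations classically and $nk^{\omega-1}$ with fast matrix multiplication.\footnote{Throughout, $\omega$ is any constant strictly larger than the exponent of matrix multiplication. One may take $\omega=2.372$ \cite{advxxz}.}

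\section{Our Results}

\subsection{Faster Algorithms}

Algorithm \ref{alg1}, which we call Split Krylov Iteration, runs within the first term of \eqref{old}. It outputs $k$ orthonormal vectors while doing only $O(n)$ additional work per product with $A$.

\begin{algorithm}[H]
\caption{\textsc{Split Krylov Iteration}}\label{alg1}
\textbf{input}: $A\in\R^{n\times d}$, error $\epsilon$, rank $k$\qquad\textbf{output}: $Z\in\R^{n\times k}$
\begin{algorithmic}[1]
\STATE $m:=\Theta(k\log(n/\epsilon)/\sqrt\epsilon)$. Draw $v,v'\sim\mathcal N(0,I_n)$ and a diagonal $D$ with entries uniform in $[1,1+\epsilon]$.
\STATE Run $m+2k+2$ Lanczos steps on $H':=D^{-1/2}AA^TD^{-1/2}$ from $v'$. Let $\theta$ be the $(k+1)$st largest Ritz value, and set $\alpha:=\theta/(1+\epsilon)$.
\STATE $H:=AA^T+\Delta$, where $\Delta$ is diagonal with entries uniform in $[0,\alpha\epsilon^2/n^2]$.
\STATE $y:=H^kT_m(H/\alpha)v$, where $T_m$ is the Chebyshev polynomial of degree $m$.
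\STATE Run $k$ Lanczos steps on $H$ from $y$ to get Ritz values $\theta_1>\dots>\theta_k$.
\STATE Compute the $k$ vectors $\prod_{j\ne i}(H-\theta_jI)y$ by recursive splitting (Section \ref{sec:split}).
\RETURN these vectors, normalized.
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg1} relies heavily on exact arithmetic, so one might suspect that orthogonalization is the price of numerical stability. Algorithm \ref{alg2} shows that it is not. Its sketch $S$, controller and filter $F_a$ are defined in Sections \ref{sec:rand}, \ref{sec:feedback} and \ref{sec:fberror}.

\begin{algorithm}[H]
\caption{\textsc{Feedback Krylov Iteration}}\label{alg2}
\textbf{input}: $A$ with $\norm A_2\le1$, error $\epsilon$, rank $k$, bound $\kappa\ge1/\sigma_{k+1}$\qquad\textbf{output}: an $n\times k$ matrix
\begin{algorithmic}[1]
\STATE $H:=AA^T+\Delta$, where $\Delta$ is diagonal with entries uniform in $[0,\epsilon^2/(n\kappa)^2]$. Draw $S$.
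\STATE $\tau:=2$, $\delta:=2$. The controller at $\tau$ is empty.
\STATE Use the controller to find $a$ with $a<\lambda_{k+1}(H)<a+\delta/16$.
\STATE Find $C\in\R^{k\times k}$ such that $F_aSC$ approximates the Ritz vectors of $H$ in $\spn(F_aS)$.
\STATE If $\delta\le4\epsilon a$, \textbf{return} $F_aSC$.
\STATE Halve $\delta$, choose a new $\tau\in(\lambda_{k+1}(H),\lambda_{k+1}(H)+\delta]$, build its controller, and go to step 3.
\end{algorithmic}
\end{algorithm}

\subsection{Stronger Guarantees}

Both algorithms control each singular value of the residual. As a result, a single output $Z$ satisfies
\begin{equation}\label{ui}
\norm{A-ZZ^TA}_\Phi\le(1+\epsilon)\norm{A-A_k}_\Phi\quad\text{for every unitarily invariant norm }\norm\cdot_\Phi.
\end{equation}
This contains \eqref{frob} and \eqref{spec}, as well as the Schatten norm guarantees studied in \cite{azl,bcw,mmm,kw}.

\subsection{Main Result}

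\begin{theorem}[Main Theorem]\label{main}
Let $A\in\R^{n\times d}$, $1\le k<\rank(A)$ and $\epsilon\in(0,1)$. Each of the following holds with probability $99/100$.
\begin{enumerate}
\item A matrix $Z\in\R^{n\times k}$ with orthonormal columns satisfying \eqref{frob}, \eqref{spec}, \eqref{vec} and \eqref{ui} can be computed in
\[O\left(\nnz(A)\,\frac{k\log d}{\sqrt\epsilon}\right)\]
arithmetic operations, storing $O(n+d)$ numbers besides the input and output.
\item Scale $A$ so that $\norm A_2\le1$, let $\kappa\ge1/\sigma_{k+1}$ be given, and put $L=\log_2(nd\kappa/\epsilon)$. A matrix within $2^{-L^2}$ of such a $Z$ can be computed in
\[\frac{\nnz(A)k+k^\omega}{\sqrt\epsilon}\cdot\poly(L)\]
bit operations.
\end{enumerate}
\end{theorem}

Part 1 uses the model of \cite{mm}: real arithmetic is exact, and small symmetric eigenproblems are solved exactly at their classical cost. This cost is $O(t^3)$ for a dense $t\times t$ matrix and $O(t^2)$ for the eigenvalues of a tridiagonal one. Part 2 needs no such convention. Section \ref{sec:run} bounds the cost of the subroutines, and Section \ref{sec:err} proves accuracy and completes both parts.

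\subsection{Comparison to Earlier Bounds}

Take $d=n$, $\nnz(A)=O(n)$, constant $\epsilon$ and $\kappa=\poly(n)$. The earlier bounds are of order at least $nk^2$, or $nk^{\omega-1}$ with fast matrix multiplication. Part 1 gives $O(nk\log n)$, within one logarithm of the number of entries of $Z$. Part 2 matches this up to further logarithms for $k\le n^{0.72}$. We do not improve the leading term of \eqref{old}, so there is no speedup for matrices dense enough that it already dominates.

\section{Background and Intuition}

\subsection{One Vector Can Represent a Subspace}

Write $\K_k(H,y)=\spn(y,Hy,\dots,H^{k-1}y)$. Since $p(H)\K_k(H,v)=\K_k(H,p(H)v)$, filtering one vector filters a whole $k$ dimensional subspace. Meyer, Musco and Musco \cite{mmm} showed by polynomial interpolation that $\K_k(H,v)$ is an adequate starting subspace when the top eigenvalues are separated, and that a random diagonal perturbation separates them. We use both ideas. Their bound includes the logarithm of a condition number. We avoid it by using a multiplicative perturbation to estimate $\sigma_{k+1}$, and then an additive one at that scale.

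The remaining cost is that of turning the subspace into Ritz vectors, normally a dense matrix product. However, each Ritz vector is a product of shifts applied to $y$, a classical fact that also underlies Sorensen's exact shifts \cite{sorensen}. These $k$ products share most of their factors, so a product tree evaluates all of them with $O(k\log k)$ multiplications by $H$.

\subsection{Deflation by Feedback}

The recurrence $x_{t+1}=2Mx_t-x_{t-1}$ amplifies rounding errors exponentially along the eigenvectors $U$ of $M$ with eigenvalue above $1$. The standard remedy subtracts $UU^Tx_t$ at each step, which is the dense product we want to avoid.

Structured or sparse projections have been used to avoid dense products in linear system solvers \cite{eggsv,pv,dmy}. Here a sparse sketch gives a cheaply applied matrix $V$ with $U^TV=I$. It is a poor substitute for $U$: subtracting a multiple of $V$ disturbs all other directions, and the disturbance corrupts later measurements $V^Tx_t$. But this corruption is a convolution of our own past corrections with a fixed sequence of small matrices, so it can be predicted and removed. This is the principle of internal model control \cite{gm}. We show that it leaves only polynomial error growth, and that the small matrices can be learned from the stabilized recurrence itself.

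\section{Preliminaries}

We delete zero rows and columns, so $\nnz(A)\ge n,d\ge2$. We assume $\epsilon\le1/10$ and prove the guarantees with $O(\epsilon)$ in place of $\epsilon$, which suffices after rescaling. Unmarked norms are Euclidean or spectral, and all random draws are independent. The matrix $H\succeq0$ is never formed explicitly. It has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and orthonormal eigenvectors $u_1,\dots,u_n$. We put $U_r=[u_1,\dots,u_r]$ and $\lambda_{n+1}=0$.

\subsection{Linear Algebra Tools}

The Ritz pairs of $H$ in a subspace are the eigenpairs of its compression to that subspace. The Lanczos recurrence \cite{parlett} computes a tridiagonal matrix for the compression to $\K_t(H,v)$. It takes at most $\min\{t,n\}$ steps, stopping when the space stops growing. Each step uses one product with $H$ and $O(n)$ further operations, and only three vectors are stored.

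We say that an $r$ dimensional subspace $\Y$ has \emph{slope} $E$ if it has the basis $u_i+\sum_{j>r}E_{ji}u_j$, $i\le r$. If $f(\lambda_i)\neq0$ for $i\le r$, then
\begin{equation}\label{filter}
f(H)\Y\text{ has slope }\big(E_{ji}f(\lambda_j)/f(\lambda_i)\big)_{j>r\ge i}.
\end{equation}
The orthogonal projection $P$ onto $\Y$ satisfies
\begin{equation}\label{slope}
\norm{(I-P)u_i}\le\norm{E_{\cdot i}}\quad(i\le r),\qquad\norm{Pu_j}\le\norm{E_{j\cdot}}\quad(j>r).
\end{equation}
The first bound compares $u_i$ with the $i$th basis vector. The second holds because a unit vector in $\Y$ has coordinates $(c,Ec)$ with $\norm c\le1$.

\begin{lemma}[Fast diagonalization \cite{bgks,shah}]\label{eig}
Given a real symmetric $t\times t$ matrix $X$ with $\norm X\le1$, one can compute a diagonal $\Theta$ and a matrix within $2^{-b}$ of a real orthogonal $R$, such that $\norm{R^TXR-\Theta}\le2^{-b}$. This takes $t^\omega\poly(b,\log t)$ bit operations and fails with probability at most $2^{-b}$.
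\end{lemma}

The cited algorithms work over $\mathbb C$. To obtain a real $R$, first separate the eigenvalues using Lemma \ref{gaps} below with $\rho=2^{-b-2}$. At accuracy $(2^bt)^{-O(1)}$, each computed eigenvector is then close to a complex multiple of a real one, and we rescale it to make its largest entry positive. The result can be checked by matrix multiplication, so repetition lowers the failure probability.

\subsection{Random Perturbations and Starting Subspaces}\label{sec:rand}

The next three lemmas are proved in Appendix \ref{app}. In the first, $c>0$ is an absolute constant.

\begin{lemma}[Eigenvalue Separation]\label{gaps}
Let $H_0\succeq0$ be $n\times n$. Each statement holds with probability $0.999$.
\begin{enumerate}
\item If $\Delta$ is diagonal with entries uniform in $[0,\rho]$, the eigenvalues of $H_0+\Delta$ are at least $c\rho/n^3$ apart.
\item If $D$ is diagonal with entries uniform in $[1,1+\epsilon]$, consecutive positive eigenvalues of $D^{-1/2}H_0D^{-1/2}$ have ratio at least $1+c\epsilon^2/n^3$.
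\end{enumerate}
\end{lemma}

\begin{lemma}[Single Vector Start]\label{start}
Let $\lambda\in[\lambda_{r+1},\lambda_r]$ be positive and let $0<g\le1$. Suppose $\lambda_1,\dots,\lambda_r$ are at least $g\lambda$ apart. For Gaussian $v$, with probability $0.999$, the subspace $H^r\K_r(H,v)$ has a slope with $|E_{ji}|\le\Gamma\lambda/\lambda_i$, where $\Gamma=O(n^2)(2/g)^r$.
\end{lemma}

\begin{lemma}[Sparse Start]\label{sketch}
There is a random $S'\in\R^{n\times(k+1)}$, with first $k$ columns $S$, such that for some $K=n^{O(1)}$, $K\ge1$, with probability $0.997$,
\[\norm{S'}\le K,\qquad\sigma_{\min}(U_{k+1}^TS')\ge1/K,\qquad\sigma_{\min}(U_k^TS)\ge1/K.\]
Multiplying $k+1$ vectors by $S'$ or $S'^T$ to $b$ bits takes $(nk+k^\omega)\poly(b,\log n)$ bit operations.
\end{lemma}

\subsection{Chebyshev Polynomials}

Recall that $|T_m|\le1$ on $[0,1]$ and $T_m(x)=\cosh(m\operatorname{arcosh}x)$ for $x\ge1$. On $(1,1+6\epsilon]$ the derivative of $\operatorname{arcosh}$ is at least $1/(4\sqrt\epsilon)$. Hence, for every $t\in[1,1+5\epsilon]$,
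\begin{equation}\label{cheb}
|T_m(x)|\le2e^{-m\sqrt\epsilon/4}\,T_m(x')\qquad\text{whenever }0\le x\le t\text{ and }x'\ge t+\epsilon.
\end{equation}

\section{Implementation and Runtimes}\label{sec:run}

\subsection{Split Krylov Iteration}\label{sec:split}

\begin{theorem}[Split Krylov Iteration Runtime]\label{splitrun}
Algorithm \ref{alg1} uses $O(\nnz(A)m)$ operations and $O(n+d)$ working memory. If $\K_k(H,y)$ has dimension $k$, it returns the orthonormal Ritz vectors of $H$ in that space.
\end{theorem}
\begin{proof}
Let $P$ project onto $\K_k(H,y)$, and let $(\theta_i,z_i)$ be the Ritz pairs. For $\deg p<k$,
\[p(H)y=p(PHP)y=\sum_jp(\theta_j)(z_j^Ty)z_j.\]
These vectors span a space of dimension $k$, so the $\theta_j$ are distinct and each $z_j^Ty$ is nonzero. Thus $\prod_{j\ne i}(H-\theta_jI)y$ is a nonzero multiple of $z_i$.

For an interval $J\subseteq\{1,\dots,k\}$, put $y_J=\prod_{j\notin J}(H-\theta_jI)y$. Step 6 starts with $y_{\{1,\dots,k\}}=y$ and repeatedly splits $J$ into halves $J_1,J_2$, using
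\[y_{J_1}=\prod_{j\in J_2}(H-\theta_jI)\,y_J,\qquad y_{J_2}=\prod_{j\in J_1}(H-\theta_jI)\,y_J.\]
A split takes $|J|$ products with $H$, for a total of at most $k\lceil\log_2k\rceil=O(m)$. We keep $y_J$ in column $\min J$ of the output.

Steps 2, 4 and 5 are short recurrences with $O(m)$ steps, each of cost $O(\nnz(A))$. Their two tridiagonal matrices have order at most $\min\{n,m+2k+2\}$, so the eigenvalues cost $O(nm)$ operations and $O(n)$ memory.
\end{proof}

\subsection{Feedback Krylov Iteration}\label{sec:feedback}

Here $H$ is the matrix of Algorithm \ref{alg2}, so $\norm H<2$ and $\lambda_{k+1}\ge\kappa^{-2}$. We condition on Lemmas \ref{gaps}(1) and \ref{sketch}. In particular the eigenvalues of $H$ are $2^{-O(L)}$ apart. We regard $H$ and $S'$ as exact real matrices, defined by numbers whose digits are read or sampled as needed.

Put $\T=(\nnz(A)k+k^\omega)/\sqrt\epsilon$, and let $\tilde O$ hide factors $\poly(L)$. A \emph{block} is a matrix with at most $k+1$ columns. Call $F$ \emph{fast} if, for every $b$, we can multiply a block of norm at most $1$ by $F$ or $F^T$, to error $2^{-b}$, in $\T\poly(b,L)$ bit operations. A product of a constant number of fast matrices of norm $2^{\poly(L)}$ is fast. We use three sufficiently large constants $C_0,C_1,C_2$, chosen in that order, and set $N=\lceil C_0L/\sqrt\epsilon\rceil$.

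Fix a threshold $\tau\in(\lambda_{k+1},4]$. Let $U$ hold the eigenvectors with $\lambda_i>\tau$, of which there are at most $k$. Define
\[M=H/\tau,\qquad\Lambda=U^TMU,\qquad B=U^TS,\qquad V=SB^+,\qquad W=V-U.\]
By Lemma \ref{sketch}, $B$ has full row rank and $\norm{B^+}\le K$. So $U^TV=I$ and $U^TW=0$, and all these matrices have norm $2^{O(L)}$. For a formal variable $z$, put
\[Q=I-2zM+z^2I,\qquad Q_\Lambda=I-2z\Lambda+z^2I,\qquad G=W^TQ^{-1}W=\sum_{t\ge0}G_tz^t.\]

\begin{definition}
A \emph{controller} at $\tau$ consists of approximations to $\Lambda$, $B^+$ and $G_0,\dots,G_{N-1}$ with error at most $2^{-C_1L}$.
\end{definition}

All of these matrices are at most $k\times k$. Given power series $w,f$ whose coefficients are blocks, consider the system
\begin{equation}\label{system}
Qx+Vc=w,\qquad V^Tx+Gc=f
\end{equation}
for power series $x,c$. Since $G_0=V^TV-I$, comparing coefficients shows that it is equivalent to the recurrence
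\begin{equation}\label{rec}
\tilde x_t=w_t+2Mx_{t-1}-x_{t-2},\qquad c_t=V^T\tilde x_t-f_t+\sum_{j=1}^tG_jc_{t-j},\qquad x_t=\tilde x_t-Vc_t,
\end{equation}
where $x_{-1}=x_{-2}=0$. Running \eqref{rec} requires no product with $U$.

We can also solve \eqref{system} in closed form. Let $\Pi=I-UU^T$ and $\xi=U^Tx$. The first equation splits into $Q_\Lambda\xi+c=U^Tw$ and $\Pi x=Q^{-1}(\Pi w-Wc)$. Therefore $V^Tx=\xi+W^TQ^{-1}w-Gc$. The term $Gc$ cancels in the second equation, leaving
\begin{equation}\label{sol}
\xi=f-W^TQ^{-1}w,\qquad c=U^Tw-Q_\Lambda\xi,\qquad\Pi x=Q^{-1}(\Pi w-Wc).
\end{equation}
In these formulas $Q^{-1}$ acts only on the orthogonal complement of $U$. This is the source of stability.

\begin{lemma}[Feedback Recurrence]\label{stable}
Suppose all coefficients of $w$ and $f$ have norm at most $1$. Then $\norm{x_j},\norm{c_j}\le2^{O(L)}(j+1)^4$ for all $j$. Further, let $t\le N$ and $2^{-\poly(L)}\le\eta\le2^{-C_1L}$. Given $B^+$ and the first $t$ coefficients of $G,w,f$ to error $\eta$, we can compute the first $t$ coefficients of $x,c$ to error $2^{O(L)}\eta$ in $\tilde O(\T)$ bit operations.
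\end{lemma}
\begin{proof}
The coefficient of $z^j$ in $(1-2\lambda z+z^2)^{-1}$ is a Chebyshev polynomial of the second kind, bounded by $j+1$ for $\lambda\in[0,1]$. So the $j$th coefficient of $Q^{-1}\Pi$ has norm at most $j+1$. Now \eqref{sol} bounds $\xi_j$ and $c_j$ by $2^{O(L)}(j+1)^2$, and $\Pi x_j$ by $2^{O(L)}(j+1)^4$.

Run \eqref{rec} on the given data, evaluating each formula to absolute error $\eta$. Let $R$ be the largest norm of a computed $x_j$ or $c_j$. The computed sequences satisfy \eqref{system} exactly modulo $z^t$, once each coefficient of $w$ and $f$ is changed by at most $2^{O(L)}\eta(1+R)$. By linearity and the first claim, their error is at most $2^{O(L)}\eta(1+R)$, as $N=2^{O(L)}$. In particular $R\le2^{O(L)}+2^{O(L)}\eta(1+R)$. The implied constants do not depend on $C_1$, so for large $C_1$ we get $R\le2^{O(L)}$. This proves the error bound and shows that $\poly(L)$ bits per number suffice.

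Apart from the convolution, a step costs $\tilde O(\nnz(A)k+k^\omega)$. We evaluate the convolution by the standard online method \cite{vdh}. To process an interval of times, process its left half, add that half's contribution to all sums in the right half, and then process the right half. For an interval of length $s$, the contribution is one product of matrix polynomials of degree at most $s$. Kronecker substitution makes this a single product of integer matrices with $\tilde O(s)$-bit entries, at cost $\tilde O(sk^\omega)$. The total is $\tilde O(Nk^\omega)$.
\end{proof}

A controller of fixed accuracy lets us solve shifted systems to any accuracy.

\begin{lemma}[Fast Resolvents]\label{resolvent}
Suppose $\epsilon\lambda_{k+1}\le\delta\le2$ and $\lambda_{k+1}<\tau\le\lambda_{k+1}+\delta$. Given a controller at $\tau$, the matrix $(\mu I-H)^{-1}$ is fast for every $\mu=a+\mathrm iy$ with $\tau-2\delta\le a\le\tau$ and $\delta\le y\le8$.
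\end{lemma}
\begin{proof}
Write $\mu/\tau=(\zeta+\zeta^{-1})/2$ with $|\zeta|<1$. Then $|\zeta|^{-1}\le1+2|\mu|/\tau=2^{O(L)}$. Since $\delta/\tau\ge\epsilon/2$,
\[|\zeta|+|\zeta|^{-1}=\frac{|\mu-\tau|+|\mu+\tau|}\tau\ge2+\frac{|\mu-\tau|-(\tau-a)}\tau\ge2+\frac{(\sqrt5-2)\delta}\tau\ge2+\frac\epsilon{10}.\]
So $|\zeta|^{-1}\ge1+\sqrt\epsilon/4$. Also $Q(\zeta)=(2\zeta/\tau)(\mu I-H)$, so $Q(\zeta)^{-1}$ and $Q_\Lambda(\zeta)^{-1}$ have norm $2^{O(L)}$.

Let $w$ be a block of norm at most $1$, viewed as a constant series. Solve \eqref{system} with $f=0$, and put $c'=c(\zeta)$. The series converge at $\zeta$ by Lemma \ref{stable}. Solve it again with the constant series $f=Q_\Lambda(\zeta)^{-1}c'$. By \eqref{sol}, the new solution has $c(\zeta)=c'-Q_\Lambda(\zeta)f=0$. Hence $Q(\zeta)x(\zeta)=w$, that is,
\[(\mu I-H)^{-1}w=(2\zeta/\tau)\,x(\zeta).\]

Truncating both series after $N$ terms causes error $2^{O(L)}\sum_{j\ge N}(j+1)^4|\zeta|^j\le2^{O(L)}|\zeta|^{N/2}$, with a constant independent of $C_0$. Using the controller and rounding adds error $2^{O(L)-C_1L}$ by Lemma \ref{stable}. For large $C_0$ and $C_1$, after rescaling, we can therefore find for any block $w$ an $\hat x$ with $\norm{w-(\mu I-H)\hat x}_F\le\norm w_F/4$.

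Now apply iterative refinement: compute the residual with $O(b+L)$ bits, solve for it in the same way, and add the correction. As $\norm{(\mu I-H)^{-1}}\le1/\delta=2^{O(L)}$, the error is below $2^{-b}$ after $O(b+L)$ repetitions.
\end{proof}

Finally, a controller can be built from only logarithmically many products with $U$.

\begin{lemma}[Building a Controller]\label{build}
There is a constant $C$ with the following property. Suppose $\Lambda$ is known to error $\eta=2^{-CL^2}$ and $U$ is within $\eta$ of a fast matrix. Then a controller at $\tau$ can be computed in $\tilde O(\T)$ bit operations.
\end{lemma}
\begin{proof}
We first compute $B$, $B^+=B^T(BB^T)^{-1}$, $W$ and $G_0=(B^+)^TS^TSB^+-I$, to error $2^{O(L)}\eta$. We then extend $G_0,\dots,G_{t-1}$ to $G_0,\dots,G_{2t-1}$ with two runs of \eqref{rec}, each of $t$ steps.

Let $X=Q^{-1}W$, so that $G_j=W^TX_j$. The first run has input $(w,f)=(W,G)$. By \eqref{sol}, its solution is $c=0$, $x=X$. This yields $X_{t-1}$ and $X_t=2MX_{t-1}-X_{t-2}$.

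The second run has input $w=X_t-zX_{t-1}$, $f=0$. Here $Q^{-1}w=\sum_jX_{t+j}z^j$ and $U^Tw=0$. So \eqref{sol} gives $\xi_j=-G_{t+j}$ and
\begin{equation}\label{bvp}
-\xi_j+2\Lambda\xi_{j-1}-\xi_{j-2}=c_j\qquad(1\le j\le t-1).
\end{equation}
The run supplies the $c_j$. Solving \eqref{bvp} forward would be unstable, so as in Olver's method \cite{olver} we treat it as a boundary value problem. We have $\xi_{-1}=0$, and one product with $U^T$ gives $\xi_{t-1}=U^Tx_{t-1}$.

As $\Lambda$ is diagonal, \eqref{bvp} splits into at most $k^2$ scalar tridiagonal systems of order $t-1$. Each has diagonal entries above $2$ and off-diagonal entries $-1$. Its least eigenvalue is thus at least $2-2\cos(\pi/t)\ge4/t^2$. All pivots in Gaussian elimination are at least $1$, so $O(t)$ operations on $\poly(L)$-bit numbers solve it to the required accuracy.

By Lemma \ref{stable}, each doubling costs $\tilde O(\T)$ and multiplies the error by $2^{O(L)}$. There are $O(\log N)=O(L)$ doublings, so for large $C$ all errors stay below $2^{-C_1L}$.
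\end{proof}

\section{Error Bounds}\label{sec:err}

\subsection{Main Approximation Lemma}

Both algorithms find a subspace that nearly contains the eigenvectors above a narrow window around $\lambda_{k+1}$ and is nearly orthogonal to those below it. Similar conditions appear in gap-free analyses of PCA \cite{azl}. The weights in our definition keep $\sigma_1/\sigma_{k+1}$ out of the runtime of Algorithm \ref{alg1}.

\begin{definition}
Let $0\le\alpha\le\lambda_{k+1}\le\beta$. A $k$ dimensional subspace with orthogonal projection $P$ is \emph{$(\alpha,\beta,\eta)$-aligned} if
\[\lambda_i\norm{(I-P)u_i}\le\eta\ \text{ whenever }\lambda_i>\beta,\qquad\alpha\norm{Pu_j}\le\eta\ \text{ whenever }\lambda_j<\alpha.\]
\end{definition}

\begin{lemma}[Main Approximation Lemma]\label{approx}
Let $H=AA^T+\Delta$ with $0\preceq\Delta\preceq\rho I$. Let $Z$ be an orthonormal basis of an $(\alpha,\beta,\eta)$-aligned subspace, with $\norm{Z^THZ-\Theta}\le\eta$ for a diagonal $\Theta$ with entries $\theta_1\ge\dots\ge\theta_k$. Put $\lambda_i^*=\alpha$ if $\lambda_i\in[\alpha,\beta]$, and $\lambda_i^*=\lambda_i$ otherwise.
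\begin{enumerate}
\item For all $i\le k$, $\lambda_i^*-5n\eta\le\theta_i\le\lambda_i+\eta$.
\item If $\beta\le(1+6\epsilon)\alpha$ and $\rho,n\eta\le(\epsilon\sigma_{k+1}/n)^2$, then $Z$ satisfies \eqref{vec} and \eqref{ui} with error $O(\epsilon)$. Moreover $\sigma_i(Z^TA)^2\ge\sigma_i^2-7\epsilon\sigma_{k+1}^2$ for $i\le k$.
\item If the eigenvalues of $H$ are at least $g$ apart, where $g>10n\eta$, and $\lambda_i>\beta$, then $z_i$ is within $O(\eta\norm H/(g\lambda_i))$ of $\pm u_i$.
\end{enumerate}
\end{lemma}

Property 2 gives the final guarantees. Properties 1 and 3 let Algorithm \ref{alg2} pass from one controller to the next.

\begin{proof}
Let $\Y=\spn(Z)$ and $H^*=\sum_i\lambda_i^*u_iu_i^T$. Write $H^*=\alpha I+J_+-J_-$, where $J_+\succeq0$ is supported on the eigenvalues above $\beta$ and $J_-\succeq0$ on those below $\alpha$. Define
\[\hat H=\alpha I+PJ_+P-(I-P)J_-(I-P).\]
Alignment gives $\norm{H^*-\hat H}\le2\norm{(I-P)J_+}+2\norm{PJ_-}\le2n\eta$. The matrix $\hat H$ commutes with $P$, is at least $\alpha$ on $\Y$, and is at most $\alpha$ on $\Y^\perp$. So $\Y$ is an exact top $k$ eigenspace of $\hat H$. Applying Weyl's inequality twice gives
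\begin{equation}\label{compress}
|\lambda_i(H^*|_\Y)-\lambda_i^*|\le4n\eta,\qquad|\lambda_i(H^*|_{\Y^\perp})-\lambda_{k+i}^*|\le4n\eta,
\end{equation}
where $H^*|_\Y$ denotes the compression to $\Y$.

\paragraph{Proof of Property 1.} The lower bound follows from \eqref{compress} and $H\succeq H^*$. The upper bound is Cauchy interlacing.

\paragraph{Proof of Property 2.} Both $z_i^TAA^Tz_i$ and $\sigma_i(Z^TA)^2$ are within $\rho+\eta$ of $\theta_i$. Also $\sigma_i^2\le\lambda_i\le\sigma_i^2+\rho$ and $\lambda_i-\lambda_i^*\le6\epsilon\alpha\le6\epsilon(\sigma_{k+1}^2+\rho)$. With Property 1, this gives \eqref{vec} and the bound on $\sigma_i(Z^TA)$.

Next, $AA^T\preceq H\preceq(1+6\epsilon)H^*$, so \eqref{compress} gives $\sigma_i((I-P)A)^2\le(1+6\epsilon)(\sigma_{k+i}^2+\rho+4n\eta)$. Hence
\[\sigma_i((I-P)A)\le(1+3\epsilon)\sigma_{k+i}+O(\epsilon\sigma_{k+1}/n)\quad\text{for all }i.\]
A unitarily invariant norm is a monotone symmetric norm of the singular values. Scale it so that $(1,0,\dots,0)$ has norm $1$. Then the additive terms contribute $O(\epsilon\sigma_{k+1})$, while $\norm{A-A_k}_\Phi\ge\sigma_{k+1}$. This proves \eqref{ui}.

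\paragraph{Proof of Property 3.} Write $u_i=Zc+e$ with $Z^Te=0$, so $\norm e\le\eta/\lambda_i$. Then $Z^THZc=\lambda_ic-Z^THe$, and so $\norm{(\Theta-\lambda_iI)c}\le2\eta\norm H/\lambda_i$. Property 1 gives $\theta_j\ge\lambda_i+g/2$ for $j<i$ and $\theta_j\le\lambda_i-g/2$ for $j>i$. The component of $u_i$ orthogonal to $z_i$ therefore has norm at most $4\eta\norm H/(g\lambda_i)+\eta/\lambda_i$. The claim follows since $g\le\norm H$.
\end{proof}

\subsection{Error Bounds for Split Krylov Iteration}

\begin{theorem}[Split Krylov Iteration Accuracy]\label{splitacc}
With probability $99/100$, the output of Algorithm \ref{alg1} satisfies the conclusions of Property 2 of Lemma \ref{approx}.
\end{theorem}
\begin{proof}
We apply Lemmas \ref{gaps} and \ref{start} twice each, for a total failure probability of $0.004$. Both times $g=\Omega(\epsilon^2/n^5)$, so $\log\Gamma=O(k\log(n/\epsilon))$. We can thus fix $m$ so that $2\Gamma e^{-m\sqrt\epsilon/4}\le\epsilon^2/n^4$.

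We first analyze step 2. Let $\nu$ be the $(k+1)$st eigenvalue of $H'$. Then $\sigma_{k+1}^2/(1+\epsilon)\le\nu\le\sigma_{k+1}^2$. Put $a=\nu/(1+\epsilon)$ and consider
\[T_m(H'/a)\,H'^{\,k+1}\K_{k+1}(H',v')\ \subseteq\ \K_{m+2k+2}(H',v').\]
Use Lemma \ref{gaps}(2), Lemma \ref{start} for $H'$ with $r=k+1$ and $\lambda=\nu$, and then \eqref{filter} and \eqref{cheb} with $t=1$. They show that this subspace has dimension $k+1$, and that its slope has entries at most $\epsilon/n$ in the rows with eigenvalue below $a$. By \eqref{slope}, each of its unit vectors has squared mass at most $\epsilon^2$ on those eigenvalues, and so has Rayleigh quotient at least $(1-\epsilon^2)a=(1-\epsilon)\nu$. The Courant--Fischer theorem gives $(1-\epsilon)\nu\le\theta\le\nu$. Consequently $(1+\epsilon)\alpha\le\sigma_{k+1}^2\le(1+4\epsilon)\alpha$, and the matrix $H$ of step 3 has
\[(1+\epsilon)\alpha\le\lambda_{k+1}\le(1+5\epsilon)\alpha.\]

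Now put $\beta=(1+6\epsilon)\alpha$, and let $E$ be the slope of $\K_k(H,y)=T_m(H/\alpha)H^k\K_k(H,v)$. Use Lemma \ref{gaps}(1), Lemma \ref{start} with $r=k$ and $\lambda=\lambda_{k+1}$, and \eqref{filter}. For $i\le k<j$, apply \eqref{cheb} with $t=1+5\epsilon$ if $\lambda_i>\beta$, and with $t=1$ if $\lambda_j<\alpha$. In either case
\[|E_{ji}|\le\frac{\epsilon^2}{n^4}\cdot\frac{\lambda_{k+1}}{\lambda_i}.\]
By \eqref{slope}, $\K_k(H,y)$ is $(\alpha,\beta,\eta)$-aligned with $\eta=\epsilon^2\lambda_{k+1}/n^{3.5}\le\epsilon^2\sigma_{k+1}^2/n^3$. By Theorem \ref{splitrun}, the output consists of its Ritz vectors. Since $\rho=\alpha\epsilon^2/n^2\le(\epsilon\sigma_{k+1}/n)^2$, Lemma \ref{approx} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Theorems \ref{splitrun} and \ref{splitacc} give the claim with $\log(n/\epsilon)$ in place of $\log d$. Two adjustments remove the difference.

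If $\epsilon<1/n^2$, replace step 4 as follows. Almost surely $\K_n(H,v)=\R^n$, so $n$ Lanczos steps give all eigenvalues of $H$. Set $y=\prod_{j>k}(H-\lambda_jI)v$. Then $\K_k(H,y)=\spn(U_k)$, which is aligned with $\eta=0$. The whole algorithm now costs $O(\nnz(A)(n+k\log k))$, and $n<1/\sqrt\epsilon$. So for every $\epsilon$ the cost is $O(\nnz(A)k\log n/\sqrt\epsilon)$. This suffices if $n\le d^2$.

If $n>d^2$, run the algorithm on $A^T$ to get $Y\in\R^{d\times k}$, and let $Z$ hold the Ritz vectors of $AA^T$ in $\spn(AY)$. The matrix $AY$ has rank $k$ by Property 2. We have $(I-ZZ^T)A=(I-ZZ^T)A(I-YY^T)$, which gives \eqref{ui}. We also have
\[\sigma_i^2\ge z_i^TAA^Tz_i=\sigma_i(Z^TA)^2\ge\sigma_i(Z^TAY)^2=\sigma_i(AY)^2\ge\sigma_i^2-7\epsilon\sigma_{k+1}^2,\]
which gives \eqref{vec}. Finally $Z=A(YC)$, where $C$ solves the $k\times k$ generalized eigenproblem for $Y^T(A^TA)^2Y$ and $Y^TA^TAY$. This takes $O(\nnz(A)k+dk^2)$ operations and $O(n+dk)$ memory, and $dk\le n$.
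\end{proof}

\subsection{Error Bounds for Feedback Krylov Iteration}\label{sec:fberror}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
We show that each round of Algorithm \ref{alg2} begins with a controller at $\tau$, where $\tau$ and $\delta$ satisfy the hypotheses of Lemma \ref{resolvent}. This holds in the first round, because no eigenvalue exceeds $2$ and so $U$ is empty.

\paragraph{The filter.} We use geometrically spaced poles, as in Newman's approximation of $|x|$ \cite{newman}. Let $\ell=C_2L^2$ and
\[h(x)=\sum_{y\in\{\delta,2\delta,4\delta,\dots,8\}}\frac{xy}{x^2+y^2},\qquad F_a=\exp\big(\ell\,h(H-aI)\big).\]
Each term of $h$ has the sign of $x$ and magnitude at most $\min\{|x|/y,\,y/|x|\}$. Thus $|h(x)|\le\min\{2|x|/\delta,4\}$. For $|x|\le8$, the term with $y=\delta$ or with $y\le|x|\le2y$ shows that $|h(x)|\ge\frac25\min\{|x|/\delta,1\}$. Put $\gamma=\delta/32$. On $[-8,8]$ we get
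\begin{equation}\label{h}
|h(x)|\ge\tfrac1{80}\ \text{ if }|x|\ge\gamma,\qquad h(x)\le\tfrac{10}{80}\ \text{ if }x\le2\gamma,\qquad h(x)\ge\tfrac{11}{80}\ \text{ if }x\ge11\gamma.
\end{equation}
Let $a\in[\tau-2\delta,\tau]$. The spectrum of $H-aI$ lies in $[-8,8]$. Since $xy/(x^2+y^2)=y\operatorname{Re}(x-\mathrm iy)^{-1}$, Lemma \ref{resolvent} shows that $h(H-aI)$ is fast. So is $F_a$: sum $O(\ell+b)$ terms of its Taylor series at precision $O(\ell+b)$ bits.

\paragraph{Step 3.} For each $a\in\{\tau,\tau-\gamma,\dots,\tau-2\delta\}$, estimate the least eigenvalue of $S'^TF_a^2S'$ to error $1$, using Lemma \ref{eig}. Accept $a$ if the estimate is at least $3K^2$.

If $a\ge\lambda_{k+1}$, at most $k$ eigenvalues of $F_a$ exceed $1$. Then $\sigma_{\min}(F_aS')\le K$ and $a$ is rejected. If $a\le\lambda_{k+1}-\gamma$, then $\sigma_{\min}(F_aS')\ge\sigma_{\min}(U_{k+1}^TF_aS')\ge e^{\ell/80}/K\ge2K$ and $a$ is accepted. In particular $\tau$ is rejected and $\tau-2\delta$ is accepted. The largest accepted point therefore satisfies $a<\lambda_{k+1}<a+2\gamma$.

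\paragraph{Step 4.} Let $Y=F_aS$, $\alpha=\max\{0,a-\gamma\}$ and $\beta=a+11\gamma$. By Lemma \ref{sketch}, $\spn(S)$ has a slope of norm at most $K^2$. For $i\le k<j$ with $\lambda_i>\beta$ or $\lambda_j<\alpha$, \eqref{h} gives $h(\lambda_i-a)-h(\lambda_j-a)\ge1/80$. By \eqref{filter} and \eqref{slope}, $\spn(Y)$ is $(\alpha,\beta,\eta)$-aligned with
\[\eta=2\sqrt nK^2e^{-\ell/80}=2^{-\Omega(C_2L^2)}.\]
The singular values of $Y$ lie in $[1/K,Ke^{4\ell}]$, and $Y$ is fast. So, working with $\poly(L)$ bits, we can form $Y^TY$ and $Y^THY$, and use Lemma \ref{eig} first to compute $X=(Y^TY)^{-1/2}$ and then to diagonalize $XY^THYX$. Let $R$ be the resulting orthogonal matrix, $Z=YXR$, and $C$ the computed value of $XR$. Then $Z$ is an orthonormal basis of $\spn(Y)$, and we know a sorted diagonal $\Theta$ with
\[\norm{Z^THZ-\Theta}\le\eta,\qquad\norm{Z-F_aSC}\le\eta.\]
The matrix $F_aSC$ is fast, as we apply its three factors one at a time.

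\paragraph{Step 5.} If $\delta\le4\epsilon a$, then $\alpha=a-\gamma\ge a/2$ and $\beta-\alpha=12\gamma\le3\epsilon\alpha$. By Property 2 of Lemma \ref{approx}, $Z$ satisfies all the guarantees. For large $C_2$, the computed $F_aSC$ is within $2^{-L^2}$ of $Z$.

\paragraph{Step 6.} Otherwise $\delta>4\epsilon a>4\epsilon(\lambda_{k+1}-\delta/16)$, so $\delta/2\ge\epsilon\lambda_{k+1}$. Cut $[a+12\gamma,a+16\gamma]$ into $k+1$ equal pieces. One has no $\theta_i$ in its interior. Near its midpoint, choose an $O(L)$-bit number $\tau'$ at distance at least $\gamma/(k+1)=2^{-O(L)}$ from all the $\theta_i$. Then $\lambda_{k+1}<\beta<\tau'\le\lambda_{k+1}+\delta/2$.

By Property 1, $|\theta_i-\lambda_i|\le5n\eta$ if $\lambda_i>\beta$, and $\theta_i\le\beta+\eta<\tau'$ otherwise. So $\lambda_i>\tau'$ exactly when $\theta_i>\tau'$, and we know the matrix $\Lambda$ for the threshold $\tau'$ to error $2^{O(L)}\eta$. By Property 3, the corresponding columns of $F_aSC$ are within $2^{O(L)}\eta$ of $U$, once the signs of the eigenvectors are chosen to match. For large $C_2$, Lemma \ref{build} yields a controller at $\tau'$. This completes the induction.

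\paragraph{Total cost.} The old controller is now discarded. The next round uses only $H$, $S'$ and the new controller, and Lemma \ref{resolvent} supplies whatever accuracy it needs. So neither cost nor error compounds, and each round takes $\tilde O(\T)$ bit operations. Since $\delta$ halves and stays at least $\epsilon\kappa^{-2}$, there are $O(L)$ rounds. Lemmas \ref{gaps} and \ref{sketch} fail with total probability at most $0.004$, and the $O(L)$ calls to Lemma \ref{eig} with total probability at most $0.001$.
\end{proof}

\section{Very Large Ranks}

In arithmetic operations, Theorem \ref{main} removes the lower order terms for the whole range of $k$ and $\epsilon$. In bit operations it does so only when $k^{\omega-1}=\tilde O(\nnz(A))$, and we have not been able to remove the $k^\omega$ term beyond that range.

Doing so would have a strong consequence. Given a sparse positive definite $n\times n$ matrix, append one tiny diagonal entry and take $k=n$. Then \eqref{vec} determines all $n$ eigenvalues to inverse polynomial accuracy, so they could be found in $\tilde O(n\cdot\nnz(A))$ bit operations. Kelner \cite{kelner} recently reached this bound for linear systems. We know of no algorithm that reaches it for the full eigenvalue problem.

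\appendix
\section{Appendix}\label{app}

\subsection*{Eigenvalue Separation}

We use Minami's estimate \cite{minami,bhs}. Add independent random variables with densities at most $\varrho$ to the diagonal of a fixed real symmetric $n\times n$ matrix. Then a fixed interval of length $t$ contains two or more eigenvalues with probability $O((n\varrho t)^2)$.

\begin{proof}[Proof of Lemma \ref{gaps}]
For the first statement, let $g\le\rho$. The $i$th eigenvalue lies in $[\lambda_i(H_0),\lambda_i(H_0)+\rho]$. So there are $O(n\rho/g)$ fixed intervals of length $2g$ such that any two eigenvalues within $g$ of each other share one. A union bound gives failure probability $O(n\rho/g)\cdot O((ng/\rho)^2)=O(n^3g/\rho)$.

For the second, let $H'=D^{-1/2}H_0D^{-1/2}$ and $g\le1$. Two positive eigenvalues with ratio at most $1+g$ lie in $[x,(1+3g)x]$ for some power $x$ of $1+g$. Since $\lambda_i(H')\in[\lambda_i(H_0)/2,\lambda_i(H_0)]$, only $O(n/g)$ fixed values of $x$ can occur. By Ostrowski's theorem, the $i$th eigenvalue of $H_0-xD=D^{1/2}(H'-xI)D^{1/2}$ is $\lambda_i(H')-x$ times a factor in $[1,2]$. So $H_0-xD$ has two eigenvalues in $[0,6gx]$. Its diagonal entries have density at most $1/(\epsilon x)$. The failure probability is therefore $O(n/g)\cdot O((ng/\epsilon)^2)=O(n^3g/\epsilon^2)$.
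\end{proof}

\subsection*{Starting Subspaces}

\begin{proof}[Proof of Lemma \ref{start}]
This is the interpolation argument of \cite{mmm} with an extra factor $x^r$. For $i\le r$, let
\[p_i(x)=\frac x{\lambda_i}\prod_{l\le r,\ l\ne i}\frac{x(x-\lambda_l)}{\lambda_i(\lambda_i-\lambda_l)}.\]
This is $x^r$ times a polynomial of degree $r-1$. It equals $1$ at $\lambda_i$ and vanishes at the other $\lambda_l$, $l\le r$. So the vectors $p_i(H)v/(u_i^Tv)$ form a basis of $H^r\K_r(H,v)$, with slope $E_{ji}=p_i(\lambda_j)\,u_j^Tv/u_i^Tv$.

For $0\le x\le\lambda$ we have $|x-\lambda_l|\le\lambda_l\le\lambda_i+|\lambda_i-\lambda_l|$. Each factor in the product thus has magnitude at most $x/|\lambda_i-\lambda_l|+x/\lambda_i\le2/g$. Finally, the $u_j^Tv$ are standard Gaussians. With probability $0.999$ their magnitudes all lie between $\Omega(1/n)$ and $O(n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sketch}]
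Nelson and Nguyen \cite{nn} give a random $S_0\in\{0,\pm1\}^{n\times s}$, with $s=k\poly(\log2k)$ and $\poly(\log2k)$ nonzeros per row, such that for any fixed $U_{k+1}$, with probability $0.999$, $\norm{S_0^TU_{k+1}w}\ge\norm w/2$ for all $w$. Let $S'=S_0\Omega$, where $\Omega\in\R^{s\times(k+1)}$ has entries uniform in $[-1,1]$. The bounds on the norm and on the cost of multiplication are immediate.

Fix $r\in\{k,k+1\}$ and let $X$ consist of the first $r$ columns of $U_r^TS'$. Condition on all columns of $X$ but one, and let $w$ be a unit vector orthogonal to them. Some entry of $S_0^TU_rw$ has magnitude at least $1/(2\sqrt s)$. So the remaining column is within distance $t$ of the span of the others with probability at most $2t\sqrt s$. Take $t=1/(2000r\sqrt s)$. With probability $0.999$, all $r$ distances exceed $t$. They are the reciprocals of the row norms of $X^{-1}$, so $\norm{X^{-1}}\le\sqrt r/t=n^{O(1)}$.
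\end{proof}

\end{document}
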